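# Extrapolation Horizons in Extreme Quantile Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Extreme quantile regression combines a flexible learner, such as a random forest, with a tail approximation in order to predict conditional quantiles beyond the data. Existing guarantees concern particular estimators and do not say how far a given model class can extrapolate. We answer this question for predictions whose exceedance probability must be close to its nominal value $\alpha$ under every predictor distribution. For an arbitrary model of conditional distributions, the required sample size equals a Hellinger star number, up to an entropy factor and logarithms. For heavy tails we find the exact threshold among the levels $\alpha=n^{-\kappa}$. Every class of shape functions has a spike ratio $\Gamma\ge1$, determined by the identity-matrix patterns that it contains. Under a mild entropy condition, calibration is possible for $\kappa<\Gamma/(\Gamma-1)$ and impossible for $\kappa>\Gamma/(\Gamma-1)$. Beyond this horizon, valid prediction requires raising the true quantile to the power $(1-1/\kappa)\Gamma$ in the worst case, and this suffices. For trees, forests and neural networks with shapes in $[\xi_-,\xi_+]$, the horizon is $\xi_+/(\xi_+-\xi_-)$. For a norm ball, it is infinite exactly when the ball is precompact in the uniform norm. Trees that allow both light and heavy tails cannot extrapolate beyond the data by any power of $n$.

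*Keywords:* calibration; extrapolation; extreme quantiles; minimax theory; random forests; star number.

## 1 Introduction

Flood defenses, insurance reserves and warning systems rely on conditional quantiles that are exceeded with a very small probability $\alpha$. If $\alpha$ is much smaller than $1/n$, a training sample of size $n$ typically contains no such exceedance. The standard remedy is to fit a generalized Pareto distribution (GPD) to the upper tail, to let its parameters depend on the predictors, and to read the quantile off the fitted tail.

In this paper, we ask how small $\alpha$ can be, given the class of functions from which these parameters are learned. We judge a prediction by how often it is exceeded. Two kinds of extrapolation are then involved. The first is in the response, and extreme value theory is designed for it. The second is in the predictors, because exceedances of probability $\alpha$ can come from regions that the sample has never visited.

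To see this, let $Y\mid X=x$ be Pareto with shape $a$, except on an interval of probability $1/(100n)$ where the shape is $b>a$. The sample misses this interval with probability at least $0.99$. The prediction $\alpha^{-a}$ is exact everywhere else, yet it is exceeded with probability at least $\alpha^{a/b}/(100n)$. This is much larger than $\alpha$ once $\alpha\ll n^{-b/(b-a)}$. A class that is flexible enough to contain such intervals therefore has a limited range. The example leaves open whether other obstructions exist, and which classes escape this one.

The literature on extreme quantile regression gives sufficient conditions for specific methods. These include linear models (Chernozhukov, 2005; Wang and Tsai, 2009; Chen and Zhou, 2026), kernel smoothers (Daouia et al., 2013; Goegebeur et al., 2015) and regression trees (Farkas et al., 2024). Gnecco et al. (2024) introduce the extremal random forest (ERF) and prove pointwise consistency of its GPD parameters under Lipschitz conditions. Vidagbandji et al. (2026) prove consistency of a block maxima version. Boosting (Velthoen et al., 2023) and neural networks (Pasche and Engelke, 2024) are also used; see Engelke et al. (2026) for a review. Allen et al. (2025) develop diagnostics for tail calibration, and Pasche et al. (2025) obtain coverage beyond the data from a confidence bound for an extreme quantile of a conformal score. It is well known that the largest shape value governs the pooled tail (e.g., de Haan and Zhou, 2021). To our knowledge, no necessary and sufficient condition for extrapolation over a general class is available.

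Related questions arise in learning theory. Rivest and Sloan (1988) and El-Yaniv and Wiener (2010) study classifiers that may abstain but must not err. Hanneke and Yang (2015) introduce the star number and show that it controls the region where plausible classifiers disagree. Hanneke (2024) studies centered variants, and Foster et al. (2020) give a version for real-valued functions. We take from this work the idea that a large disagreement region contains a star. In our problem an error is not forbidden, but has a cost that depends on both $\alpha$ and the size of the error.

We show that unvisited regions are, apart from ordinary estimation error, the only obstruction to extrapolation. Our first result holds for any model of conditional distributions, with tails of any type. It bounds the required sample size from above and below by one quantity, a star number that weighs the harm done by an alternative against its Hellinger distance. The upper bound is attained by a single rule, which takes an envelope over a likelihood confidence set.

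For heavy tails we then determine the exact horizon of each class of shape functions, and the exact price of valid prediction beyond it. The price is derived under a first-order tail condition alone, with no assumption on the design and no smoothness of the slowly varying part. The horizon is not determined by entropy. Trees with three leaves have a finite horizon, whereas the infinite-dimensional class of monotone functions has an infinite one. We also find the sample size for trees of any size up to logarithms. For a single split, noise variables have a linear cost in extrapolation, although their cost in estimation is logarithmic.

## 2 Background

### 2.1 Extreme Quantiles and Calibration

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ and $(X,Y)$ be independent and identically distributed in $\mathcal X\times\mathbb R$. We call the law $\mu$ of $X$ the design. The conditional distributions are $F=(F_x)_{x\in\mathcal X}$, with survival functions $S_x=1-F_x$. The conditional quantile at level $\tau=1-\alpha$ is $q_x(\alpha)=\inf\{y:S_x(y)\le\alpha\}$, and we set $q_x(\alpha)=-\infty$ for $\alpha\ge1$. Thus
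$$y<q_x(\alpha)\iff S_x(y)>\alpha. \tag{2.1}$$
Superscripts, as in $S^G_x$ and $q^G_x$, refer to other families of conditional distributions. Throughout, $0<\alpha\le1/2$ and $L=\log(1/\alpha)$.

Excesses over a high threshold are approximately GPD, with a shape $\xi(x)$ that is positive for heavy tails (Balkema and de Haan, 1974; Pickands, 1975). For a class $\Xi$ of positive functions, the *Pareto model* consists of the families $S_x(y)=y^{-1/\xi(x)}$, $y\ge1$, with $\xi\in\Xi$.

A *rule* $\hat q:\mathcal X\to[-\infty,\infty]$ is a possibly randomized function of the training data. It is *valid* if $\mathbb P\{Y>\hat q(X)\}\le\alpha$, where the probability includes the training data. Since $\hat q\equiv\infty$ is valid, we also consider the *calibration error*
$$\mathcal R(\hat q)=\mathbb E\left|\frac{S_X(\hat q(X))}{\alpha}-1\right|. \tag{2.2}$$
It bounds the relative error of the exceedance probability, which is the quantity that Gnecco et al. (2024, Section 5) check on test data. For a model $\mathcal M$, that is, a set of families $F$, let
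$$\mathcal R_n^*(\alpha;\mathcal M)=\inf_{\hat q}\ \sup_{\mu}\ \sup_{F\in\mathcal M}\mathcal R(\hat q).$$
The rule $\hat q\equiv\infty$ shows that $\mathcal R_n^*\le1$.

### 2.2 Complexity of Function Classes

The squared Hellinger distance is $H^2(P,Q)=1-\int\sqrt{\mathrm dP\,\mathrm dQ}$. Suppose that the members of $\mathcal M$ have Lebesgue densities $f(y\mid x)$. We let $D_n$ be the smallest number with the following property. For each design $\mu$, there are at most $e^{D_n}$ functions $u(x,y)$ with $\iint u\,\mathrm dy\,\mathrm d\mu\le1+1/n$, such that every density in $\mathcal M$ lies below one of them. This is a one-sided bracketing entropy.

A class $\mathcal G$ of real functions $\gamma$-shatters $x_1,\dots,x_d$ if there are numbers $s_j$ such that, for each $\sigma\in\{-1,1\}^d$, some $g\in\mathcal G$ satisfies $\sigma_j\{g(x_j)-s_j\}\ge\gamma$ for all $j$. The largest such $d$ is the fat-shattering dimension $\operatorname{fat}_{\mathcal G}(\gamma)$. Its finiteness at all scales is the usual condition for learnability (Bartlett et al., 1996).

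Let $\mathcal N_{\mathcal G}(\eta,m)$ be the number of elements of $\mathcal G$ needed, in the worst case over $m$ points, to approximate every element within $\eta$ at these points. If the functions take values in an interval of length $B\ge\eta$, then, for a universal constant $C$,
$$\log\mathcal N_{\mathcal G}(\eta,m)\le C\{1+\operatorname{fat}_{\mathcal G}(\eta/4)\}\log^2(2mB/\eta); \tag{2.3}$$
see Alon et al. (1997) and Anthony and Bartlett (1999, Theorem 12.8). As is customary, we assume that the suprema and selections below are measurable. This holds, for example, if the classes are countable.

## 3 Guarded Quantile Prediction

### 3.1 The Algorithm

A plug-in rule ignores the alternatives that the data cannot exclude. Taking the largest $(1-\alpha)$-quantile over all of them is safe, but too conservative. Algorithm 1 instead evaluates each alternative at a level that depends on how far it is from the fit at the test point.

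> **Algorithm 1** (Guarded quantile prediction)
>
> Fix a model $\mathcal M$, the level $\alpha$ and a tolerance $\varepsilon\in(0,1)$. Set $\beta=D_n+1+\log\{1/(\varepsilon\alpha)\}$ and $r=5\beta/n$.
>
> **Fit**
> 1. For $G\in\mathcal M$ with density $g$, let $\ell(G)=\sum_{i=1}^n\log g(Y_i\mid X_i)$.
> 2. Let $\widehat{\mathcal M}=\{G\in\mathcal M:\ell(G)\ge\sup_{\mathcal M}\ell-\beta\}$, and pick any $\hat F\in\widehat{\mathcal M}$.
>
> **Predict** at $x$
> 1. For $G\in\widehat{\mathcal M}$, let $K_G(x)=1+H^2(G_x,\hat F_x)/r$.
> 2. Output $\hat q(x)=\sup_{G\in\widehat{\mathcal M}}q_x^G\big(\alpha\{1+\varepsilon K_G(x)\}\big)$.

An alternative that agrees with the fit at $x$ enters at essentially the level $\alpha$. One that differs markedly enters only at a level of order $\alpha/r$, because it can differ that much only on a set of probability of order $r$.

### 3.2 Sample Size for an Arbitrary Model

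The following quantity measures how well a harmful alternative can hide.

**Definition 1** (Star number). A *star* consists of $F^0,F^1,\dots,F^N\in\mathcal M$ and points $x_1,\dots,x_N\in\mathcal X$, not necessarily distinct, such that $N\ge1$ and
$$S^i_{x_i}\big(q^0_{x_i}((1-\varepsilon)\alpha)\big)\ge(1+N\varepsilon)\alpha,\qquad i=1,\dots,N. \tag{3.1}$$
Its *visibility* is $\bar h=N^{-2}\sum_{i,j=1}^N H^2(F^i_{x_j},F^0_{x_j})$. The star number $\mathfrak s=\mathfrak s(\alpha,\varepsilon;\mathcal M)$ is the supremum of $1/\bar h$ over all stars, and it is zero if there are none.

For $N=1$ this is a two-point Hellinger modulus in the sense of Donoho and Liu (1991). Larger stars describe alternatives that each occupy a small part of the predictor space, but together cover all of it.

**Theorem 1** (Sample size for calibration). *Let $\mathcal M$ be any model with conditional Lebesgue densities, and let $\varepsilon\in(0,1)$.*

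*(i) If $n<\mathfrak s/8$, then $\mathcal R_n^*(\alpha;\mathcal M)\ge\varepsilon/4$.*

*(ii) If $D_n<\infty$, then for every design and every $F\in\mathcal M$, Algorithm 1 satisfies $\mathbb P\{Y>\hat q(X)\}\le(1+4\varepsilon)\alpha$ and*
$$\mathcal R(\hat q)\le5\varepsilon+\frac{30\,\mathfrak s\,\beta\log_2(2n)}{n}.$$

**Remark 1.**

(i) The theorem makes no assumption on the form of the tails, so it covers GPD models with shapes of either sign. If $D_n$ is polylogarithmic in $n$, it determines the sample size up to logarithmic factors and a constant factor in the tolerance.

(ii) We always have $\mathfrak s\le16/(\varepsilon^2\alpha)$; see Appendix A.2. The order $1/\alpha$ corresponds to a model that does not extrapolate at all.

(iii) The entropy factor cannot be dropped. For Pareto trees, the sample size grows linearly in the number of leaves, while $\mathfrak s$ has a bound that is free of this number; see Corollary 2 and its proof.

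### 3.3 The Horizon for Heavy Tails

We now allow the tails to be only approximately Pareto and leave the rest of the distribution unspecified. Let $\Xi$ be a nonempty class of functions with values in $[\xi_-,\xi_+]\subset(0,\infty)$.

**Assumption 1** (Uniformly heavy tails). For a fixed function $w:(0,\infty)\to[0,\infty]$ with $w(t)/t\to0$ as $t\to\infty$, there is $\xi\in\Xi$ such that
$$|\log S_x(e^t)+t/\xi(x)|\le w(t),\qquad x\in\mathcal X,\ t>0.$$

This condition does not require regular variation, and the remainder may depend on $x$ in any measurable way. It follows from the Lipschitz conditions of Gnecco et al. (2024, Assumption 3), with $\Xi$ a Lipschitz ball.

**Definition 2** (Spike ratio). A pair $(a,b)\in[\xi_-,\xi_+]^2$ is a *spike* of $\Xi$ if, for every $N$ and every $\eta>0$, there are $\xi_1,\dots,\xi_N\in\Xi$ and $x_1,\dots,x_N\in\mathcal X$ with
$$|\xi_i(x_i)-b|\le\eta,\qquad|\xi_i(x_j)-a|\le\eta\quad(i\ne j). \tag{3.2}$$
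The *spike ratio* $\Gamma$ is the supremum of $b/a$ over all spikes. The *horizon* is $\kappa^*=\Gamma/(\Gamma-1)\in(1,\infty]$.

Repeating one function and one point shows that $\Gamma\ge1$. The next theorem gives the smallest overshoot that is compatible with validity.

**Theorem 2** (Price of validity). *Let $\alpha=n^{-\kappa}$ with $\kappa>0$, and put*
$$\Lambda=\max\{1,\ (1-1/\kappa)\Gamma\}.$$

*(i) Suppose that $\operatorname{fat}_\Xi(\gamma)<\infty$ for all $\gamma>0$. For every $\varepsilon>0$ there are rules, not depending on $w$, such that uniformly over all designs and all $F$ satisfying Assumption 1,*
$$\mathbb P\{Y>\hat q(X)\}\le\alpha\ \text{ for large }n,\qquad \mathbb P\{\hat q(X)>q_X(\alpha)^{\Lambda+\varepsilon}\}\to0.$$

*(ii) Let a sequence of rules satisfy $\sup\mathbb P\{Y>\hat q(X)\}\le\alpha^{1-o(1)}$, with the supremum over all designs and the Pareto model. Then, over the same set and for every $\varepsilon\in(0,1)$,*
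$$\sup\mathbb P\{\hat q(X)>q_X(\alpha)^{\Lambda-\varepsilon}\}\to1.$$

*(iii) Suppose that $\operatorname{fat}_\Xi(\gamma)=\infty$ for some $\gamma>0$. For every $n$ and every rule with values in $[1,\infty]$, there are a design and a member of the Pareto model such that $\mathbb P\{|\log\hat q(X)-\log q_X(\alpha)|\ge\gamma L\}\ge1/3$.*

Note that $\Lambda=1$ exactly when $\kappa\le\kappa^*$. For calibration in the much stronger sense of (2.2), the constant in the tail must be learned as well.

**Assumption 2** (Pareto-type tails). For a fixed function $w:(0,\infty)\to[0,\infty]$ with $w(t)\to0$ as $t\to\infty$, there are $\xi\in\Xi$ and $c\in\mathcal C$ such that
$$|\log S_x(e^t)+t/\xi(x)-c(x)|\le w(t),\qquad x\in\mathcal X,\ t>0.$$
The class $\mathcal C$ is uniformly bounded and contains zero. Both classes have finite fat-shattering dimension at all scales, and $\gamma\log\{1+\operatorname{fat}_\Xi(\gamma)\}\to0$ as $\gamma\to0$.

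No second-order rate is required. The tail condition holds for GPD responses with positive shape and for scaled Student responses, with parameters in compact sets.

**Theorem 3** (Extrapolation horizon). *Let $\mathcal M$ consist of all $F$ that satisfy Assumption 2 for given $\Xi$, $\mathcal C$ and $w$. Then*
$$\lim_{n\to\infty}\mathcal R_n^*(n^{-\kappa};\mathcal M)=\begin{cases}0,&0<\kappa<\kappa^*,\\ 1,&\kappa>\kappa^*.\end{cases}$$

**Remark 2.**

(i) The horizon depends on neither $\mathcal C$ nor $w$. Beyond it, no rule is asymptotically better than $\hat q\equiv\infty$ in terms of (2.2).

(ii) The lower bounds apply to every method, including ERF and its conformalized versions. The proof of Theorem 2(ii) shows that the overshoot must be paid at a shape function that is almost constant under the design. A rule that is consistent on the logarithmic scale is instead exceeded too often in the worst case, by a factor of at least $n^{\kappa/\kappa^*-1-o(1)}$.

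(iii) The rule for Theorem 3 is the maximum of a plug-in quantile and the floor $\alpha^{-(1-\phi)\bar\xi(x)}$. Here $\bar\xi$ is the upper envelope of a confidence set for $\xi$, and $1/\kappa^*<\phi<\min(1,1/\kappa)$. The plug-in part can be replaced by any rule $\tilde q$ with $\mathbb P\{|\log(S_X(\tilde q(X))/\alpha)|>\varepsilon\}=o(\alpha^\phi)$. The calibration error is then at most $e^\varepsilon-1+o(1)$. If $\Gamma=\xi_+/\xi_-$, one can simply take $\bar\xi\equiv\xi_+$.

(iv) Theorem 3 does not cover $\kappa=\kappa^*$, and we do not claim that the confidence sets can be computed efficiently in general. The theorems concern the worst case over designs. Under a fixed design, we determine the sample size only for trees.

## 4 Consequences for Common Models

### 4.1 Forests, Networks and Penalized Classes

In the examples, $\mathcal X=[-1,1]^p$ and $\xi_-<\xi_+$.

**Example 1** (Forests and networks). Trees with at most $V\ge3$ leaves and values in $[\xi_-,\xi_+]$ contain every function that equals $\xi_+$ on a slab and $\xi_-$ elsewhere. Disjoint slabs give the pattern (3.2), so
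$$\Gamma=\frac{\xi_+}{\xi_-},\qquad\kappa^*=\frac{\xi_+}{\xi_+-\xi_-}.$$
The same holds for averages of any number of such trees. It also holds for ReLU networks with one hidden layer of fixed width at least three, unrestricted weights and output clipped to $[\xi_-,\xi_+]$, since they contain narrow hat functions.

These classes satisfy the entropy condition of Assumption 2. Trees and networks of fixed size have finite pseudo-dimension. Rademacher averages do not change when passing to the convex hull, which gives $\operatorname{fat}(\gamma)=O(\gamma^{-2})$ for forests.

Gnecco et al. (2024) shrink the shape toward a constant in order to reduce variance. Example 1 shows a second effect of restricting the shape: if it is known to lie within $\delta$ of $\xi_0$, the horizon of a forest is $(\xi_0+\delta)/(2\delta)$. For comparison, the range $[1/9,1/3]$, which contains the shapes in their third experiment, gives $\kappa^*=3/2$.

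**Example 2** (Monotonicity and total variation). Let $p=1$. For $N\ge3$ and $b>a$, the pattern (3.2) with small $\eta$ contains a function that rises and then falls by about $b-a$. Monotone functions therefore have $\Gamma=1$. Functions with total variation at most $R$ have $\Gamma=\min\{\xi_+/\xi_-,\,1+R/(2\xi_-)\}$. In both cases $\operatorname{fat}(\gamma)=O(1/\gamma)$.

For classes defined by a norm penalty there is a simple criterion.

**Corollary 1** (Norm balls). *Let $\Xi=\xi_0+\mathcal B$, where $\xi_0$ is a constant and $\mathcal B=-\mathcal B$ is convex. Then $\kappa^*=\infty$ if and only if $\mathcal B$ is totally bounded in the uniform norm.*

Total boundedness also implies finite fat-shattering dimensions. Theorem 2(i) thus applies with $\Lambda=1$ for all $\kappa$ to bounded linear models in fixed dimension and to Hölder balls, including the Lipschitz setting of the ERF consistency theorem.

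### 4.2 Tree Size, Light Tails and Noise Variables

For trees, the lower bounds already hold under the uniform design and for any type of tail.

**Proposition 1** (Uniform design). *Let $G$ and $G'$ be continuous distribution functions. Choose $y_0$ with $1-G(y_0)=\alpha/2$, and set $N_\alpha=\lfloor2\{1-G'(y_0)\}/\alpha\rfloor-2$. Let $\mu$ be uniform on $[-1,1]^p$, and consider all trees with at most $V$ leaves in which each leaf carries $G$ or $G'$. Every rule has worst-case calibration error at least $1/22$ if*

*(a) $V\ge3$ and $n\le VN_\alpha/8$, or*

*(b) $V=2$ and $n\le\min(p,N_\alpha)/2$.*

Suppose that $G$ is a GPD with nonpositive shape and $G'$ is a GPD with shape $\xi'>0$. Then $y_0=O(L)$, so $N_\alpha$ is at least of order $\alpha^{-1}L^{-1/\xi'}$. If $G$ has a finite endpoint below that of $G'$, then $N_\alpha$ is of order $1/\alpha$. In both cases, trees with three leaves cannot be calibrated at $\alpha=n^{-\kappa}$ for any $\kappa>1$. For Pareto leaves, the proposition is sharp up to logarithms.

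**Corollary 2** (Pareto trees). *Consider the Pareto model in which $\xi$ is a tree on $[-1,1]^p$ with at most $V$ leaves and values in $[\xi_-,\xi_+]$. Put $\Delta=1-\xi_-/\xi_+$ and*
$$n_V=V\alpha^{-\Delta}\quad(V\ge3),\qquad n_2=\min(p,\alpha^{-\Delta}).$$
*For $\alpha$ below a constant depending on $\Delta$, we have $\mathcal R_n^*\ge1/22$ whenever $n\le n_V/8$, even if the design is known to be uniform. For all $n$ and $\varepsilon\in(0,1)$,*
$$\mathcal R_n^*\le5\varepsilon+C\,\frac{n_V\log^4(npV/\alpha)}{n},$$
*where $C$ depends only on $\varepsilon$, $\xi_-$ and $\xi_+$.*

For a single split in fixed dimension, a power of $\log(1/\alpha)$ observations suffices. In large dimension, the conditional distribution can still be estimated with squared Hellinger error of order $\log(np)/n$, but calibration requires $\min(p,\alpha^{-\Delta})$ observations. The reason is that for $p\gg n$ a typical test point lies outside the training range in some coordinate.

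## A Proofs

### A.1 Standard Inequalities

If two joint laws $P$ and $Q$ share a design, then $H^2(P,Q)$ is the $\mu$-average of the conditional squared distances. Moreover,
$$\operatorname{TV}(P^{\otimes n},Q^{\otimes n})\le\sqrt{2nH^2(P,Q)}. \tag{A.1}$$
For Pareto laws with shapes $\xi\le\xi'$, we have $H^2=(\sqrt{\xi'}-\sqrt\xi)^2/(\xi+\xi')$, and hence
$$\tfrac18(1-\xi/\xi')^2\le H^2\le\tfrac18(\xi'/\xi-1)^2. \tag{A.2}$$
Let $Z$ be a sum of independent Bernoulli variables with mean $m$. Chernoff's bound and the inequality $z\log(z/m)-z+m\ge(\sqrt z-\sqrt m)^2$ give, for $s>0$,
$$\mathbb P(\sqrt Z\ge\sqrt m+s)\le e^{-s^2},\qquad\mathbb P(\sqrt Z\le\sqrt m-s)\le e^{-s^2}. \tag{A.3}$$

### A.2 Proof of Theorem 1

*Part (i).* Take a star with $n\bar h\le1/8$, and let $\mu$ be uniform on $x_1,\dots,x_N$, counted with multiplicity. Write $\mathbb P_i$ and $\mathcal R_i$ for probability and calibration error under $F^i$. Let
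$$E_i=\{\hat q(x_i)\le q^0_{x_i}((1-\varepsilon)\alpha)\}.$$
Outside $E_i$, the loss at $x_i$ under $F^0$ is at least $\varepsilon$. On $E_i$, the loss at $x_i$ under $F^i$ is at least $N\varepsilon$ by (3.1), and $x_i$ has weight at least $1/N$. By (A.1) and Jensen's inequality,
$$\mathcal R_0+\frac1N\sum_{i=1}^N\mathcal R_i\ge\frac\varepsilon N\sum_{i=1}^N\{1-\mathbb P_0(E_i)+\mathbb P_i(E_i)\}\ge\varepsilon\big(1-\sqrt{2n\bar h}\big)\ge\frac\varepsilon2.$$
One of the errors is therefore at least $\varepsilon/4$.

*Part (ii).* By Lemma 1 in Appendix A.7, there is an event of probability at least $1-2\varepsilon\alpha$ on which
$$F\in\widehat{\mathcal M},\qquad\int H^2(G_x,F_x)\,\mu(\mathrm dx)\le r\quad\text{for all }G\in\widehat{\mathcal M}. \tag{A.4}$$
The loss never exceeds $1/\alpha$, so the complement contributes at most $2\varepsilon$ to $\mathcal R$. Fix a training sample that satisfies (A.4).

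Since $F\in\widehat{\mathcal M}$, we have $S_x(\hat q(x))\le\alpha\{1+\varepsilon K_F(x)\}$. Also $\int K_F\,\mathrm d\mu\le2$, and thus
$$\int\{S_x(\hat q(x))/\alpha-1\}_+\,\mu(\mathrm dx)\le2\varepsilon. \tag{A.5}$$
This proves the bound on the exceedance probability.

Put $y_x=q_x((1-\varepsilon)\alpha)$ and $B=\{x:\hat q(x)>y_x\}$. For $x\notin B$, continuity of $S_x$ gives $S_x(\hat q(x))\ge(1-\varepsilon)\alpha$. Hence
$$\int\{1-S_x(\hat q(x))/\alpha\}_+\,\mu(\mathrm dx)\le\varepsilon+\mu(B). \tag{A.6}$$
For each $x\in B$, the definition of $\hat q$ and (2.1) provide $G^x\in\widehat{\mathcal M}$ with
$$S^{G^x}_x(y_x)>\alpha\{1+\varepsilon K(x)\},\qquad K(x):=K_{G^x}(x)\in[1,1+n/5].$$
Split $B$ into the sets $B_N=\{x\in B:N\le K(x)<2N\}$, where $N=1,2,4,\dots$. At most $\log_2(2n)$ of them are nonempty.

Suppose that $m=\mu(B_N)>0$, and draw $x_1,\dots,x_N$ independently from $\mu(\cdot\mid B_N)$. With $F^0=F$ and $F^i=G^{x_i}$, condition (3.1) holds, so every draw is a star. We bound its expected visibility.

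For $i\ne j$, condition on $x_i$ and use (A.4) to obtain $\mathbb E H^2(F^i_{x_j},F_{x_j})\le r/m$. For $i=j$, the triangle inequality gives
$$H^2(F^i_{x_i},F_{x_i})\le2H^2(F^i_{x_i},\hat F_{x_i})+2H^2(\hat F_{x_i},F_{x_i}).$$
The first term is at most $4Nr$, and the second has expectation at most $2r/m$. Therefore
$$\mathbb E\bar h\le\frac{N-1}{N}\,\frac rm+4r+\frac{2r}{Nm}\le\frac{6r}{m}.$$
Some draw has $\bar h\le6r/m$, which means that $m\le6r\mathfrak s$. It follows that $\mu(B)\le6r\mathfrak s\log_2(2n)$. Adding (A.5), (A.6) and the contribution $2\varepsilon$ completes the proof. ∎

To verify Remark 1(ii), restrict the two laws at $x_i$ to the event in (3.1). This gives
$$H^2(F^i_{x_i},F^0_{x_i})\ge\frac\alpha2\big(\sqrt{1+N\varepsilon}-1\big)^2\ge\frac{\alpha N\varepsilon^2}{16}.$$
The diagonal terms alone then yield $\bar h\ge\alpha\varepsilon^2/16$.

### A.3 Proof of Theorem 2

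*Part (i).* Let $\eta_0$ and $K$ be given by Lemma 3 for $\Gamma'=\Gamma+\varepsilon$, and define $\eta$ by $10\xi_+^2\eta=\min(\eta_0,\varepsilon/2)$. Apply Lemma 2 with
$$t=\sqrt{\log n},\quad\mathcal G=\{t/\xi':\xi'\in\Xi\},\quad\zeta=\eta t,\quad T=t/\xi_-,\quad\delta=\alpha/n.$$
Its hypothesis holds for large $n$, because $w(t)\le\eta t$. By (2.3), the logarithm of the covering number is $O(\log^2n)$, so $r=n^{-1+o(1)}$. We obtain a set $\widehat\Xi\subset\Xi$ such that, with probability at least $1-\delta$,
$$\xi\in\widehat\Xi,\qquad\mu\{|\xi'-\xi|>\min(\eta_0,\varepsilon/2)\}\le r\quad\text{for all }\xi'\in\widehat\Xi. \tag{A.7}$$
Pick $\hat\xi\in\widehat\Xi$, put $\bar\xi(x)=\sup_{\xi'\in\widehat\Xi}\xi'(x)$, and define
$$\log\hat q(x)=\max\{\hat\xi(x)L,\ \bar\xi(x)(L-\log n)\}+\varepsilon L.$$
If $\widehat\Xi$ is empty, set $\hat q=\infty$. We work on the event (A.7). Since $\log\hat q(x)$ lies between $\xi_-L$ and $(\xi_++\varepsilon)L$, we have $w(\log\hat q(x))=o(L)$ uniformly.

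For every $x$, we have $\log\hat q(x)\ge\xi(x)(L-\log n)+\varepsilon L$. This follows from $\bar\xi\ge\xi$ if $L\ge\log n$, and is trivial otherwise. Outside a set of probability $r$, we also have $\log\hat q(x)\ge\xi(x)L+\varepsilon L/2$. Assumption 1 then gives
$$\mathbb P\{Y>\hat q(X)\}\le(1+nr)\,\alpha^{1+\varepsilon/(2\xi_+)-o(1)}+\alpha/n.$$
Because $nr=n^{o(1)}$, this is at most $\alpha$ for large $n$.

By Lemma 3, outside a set of probability $(K+1)r$ we have both $\bar\xi\le(\Gamma+\varepsilon)\xi$ and $\hat\xi\le\xi+\varepsilon$. There,
$$\log\hat q(x)\le(\Lambda+\varepsilon+2\varepsilon/\xi_-)\,\xi(x)L.$$
Assumption 1 implies that $\log q_x(\alpha)=\{\xi(x)+o(1)\}L$ uniformly in $x$. The claim follows after replacing $\varepsilon$ by a smaller constant.

*Part (ii).* Suppose first that $\Lambda=1$. On the event $\hat q(X)\le q_X(\alpha)^{1-\varepsilon}$, the conditional exceedance probability is at least $\alpha^{1-\varepsilon}$. This event therefore has probability at most $\alpha^{\varepsilon-o(1)}\to0$.

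Now let $\Lambda>1$ and put $\Lambda'=\Lambda-\varepsilon$. Choose a spike $(a,b)$ with $1/\kappa+\Lambda'a/b<1$. Let $N=\lceil n\log n\rceil$, and take a pattern (3.2) indexed by $0,1,\dots,N$ with $\eta=1/n$. Let $\mu$ be uniform on $x_1,\dots,x_N$, and let $\mathbb P_i$ refer to the Pareto family with shape $\xi_i$.

At the points $x_j$ with $j\notin\{0,i\}$, the functions $\xi_i$ and $\xi_0$ differ by at most $2/n$. By (A.2), the squared Hellinger distance for one observation is at most $1/N+O(n^{-2})$. By (A.1), the total variation distance between the training samples under $\mathbb P_i$ and $\mathbb P_0$ tends to zero, uniformly in $i$.

Let $E_i=\{\hat q(x_i)\le\alpha^{-\Lambda'\xi_0(x_i)}\}$. Then
$$\mathbb P_i\{Y>\hat q(X)\}\ge\frac{\mathbb P_i(E_i)}{N}\,\alpha^{\Lambda'\xi_0(x_i)/\xi_i(x_i)}=\mathbb P_i(E_i)\,\alpha^{1/\kappa+\Lambda'a/b+o(1)}. \tag{A.8}$$
The left side is at most $\alpha^{1-o(1)}$, so $\max_i\mathbb P_i(E_i)\to0$. Hence $\max_i\mathbb P_0(E_i)\to0$, and
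$$\mathbb P_0\{\hat q(X)\le q_X(\alpha)^{\Lambda'}\}=\frac1N\sum_{i=1}^N\mathbb P_0(E_i)\to0.$$
For Remark 2(ii), note that (A.8) holds for every spike and every $\Lambda'>1$. A consistent rule has $\mathbb P_i(E_i)\ge1/2$ for some $i$ when $n$ is large. Let $\Lambda'\downarrow1$ and $b/a\to\Gamma$.

*Part (iii).* Let $\mu$ be uniform on $d$ points that are $\gamma$-shattered with witnesses $s_j$. Draw the sign vector $\sigma$ uniformly, and use a corresponding shape function. Kullback–Leibler divergences between the Pareto laws are bounded by a constant $C$. Since the signs are independent,
$$\sum_{j=1}^dI(\sigma_j;\text{data})\le I(\sigma;\text{data})\le Cn.$$
By Fano's and Pinsker's inequalities, any guess of the signs has average error probability at least $1/2-\sqrt{Cn/(2d)}$. This is at least $1/3$ for large $d$. The sign of $L^{-1}\log\hat q(x_j)-s_j$ is a correct guess whenever $|\log\hat q(x_j)-\log q_{x_j}(\alpha)|<\gamma L$, and the claim follows. ∎

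### A.4 Proof of Theorem 3

Let $\kappa<\kappa^*$ and $\varepsilon>0$. Choose constants $\phi$, $\Gamma'>\Gamma$, $\theta>0$ and $\zeta>0$, in this order, such that
$$1-\frac1\Gamma<\phi<\min\Big(1,\frac1\kappa\Big),\quad(1-\phi)\Gamma'<1,\quad\kappa\phi+\frac{2\kappa\theta}{\xi_-}<1,\quad\zeta\Big(30+\frac{40\xi_+}{\theta}\Big)\le\frac\varepsilon2.$$
Put $t=\theta L$ and $\delta=\alpha/n$. For $k=1,2$, apply Lemma 2 at the threshold $e^{kt}$ to
$$\mathcal G_k=\{kt/\xi'-c':\xi'\in\Xi,\ c'\in\mathcal C\},$$
with the common bound $T=2t/\xi_-+O(1)$. The hypothesis holds for large $n$, since $w(kt)\to0$.

To cover $\mathcal G_k$, it suffices to cover $\mathcal C$ at a fixed scale and $\Xi$ at a scale of order $1/\log n$. By (2.3) and Assumption 2, the logarithm of the covering number is $n^{o(1)}$. We may thus take $r=n^{-1+2\kappa\theta/\xi_-+o(1)}$ for both classes, and $r\alpha^{-\phi}\to0$.

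Call $(\xi',c')$ plausible if $kt/\xi'-c'\in\widehat{\mathcal G}_k$ for both values of $k$. With probability at least $1-2\delta$, the true pair is plausible and the bounds of Lemma 2 hold. We work on this event. For each plausible pair, the two bounds imply that, outside a set of probability $2r$,
$$|1/\xi'-1/\xi|\le20\zeta/t,\qquad|c'-c|\le30\zeta. \tag{A.9}$$
Pick a plausible pair $(\hat\xi,\hat c)$, and let $\bar\xi$ be the pointwise supremum of the plausible shapes. Define $\hat q=\exp\max(s_1,s_2)$, where
$$s_1(x)=\hat\xi(x)\{L+\hat c(x)\},\qquad s_2(x)=(1-\phi)\bar\xi(x)L.$$
If no pair is plausible, set $\hat q=\infty$.

Since $t\to\infty$, Lemma 3 applies for large $n$. Hence, outside a set $B$ with $\mu(B)=O(r)$, the pair $(\hat\xi,\hat c)$ satisfies (A.9) and $\bar\xi\le\Gamma'\xi$. For $x\notin B$, we have $s_1=\{\xi+o(1)\}L>s_2$. Assumption 2 gives
$$|\log S_x(e^{s_1})+L|\le s_1|1/\hat\xi-1/\xi|+|\hat c-c|+o(1)\le\frac{40\xi_+\zeta}{\theta}+30\zeta+o(1)\le\varepsilon.$$
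The loss outside $B$ is therefore at most $e^\varepsilon-1$.

For every $x$, we have $s_2\ge(1-\phi)\xi(x)L$, so $S_x(\hat q(x))=O(\alpha^{1-\phi})$ uniformly. The loss on $B$ is thus $O(\alpha^{-\phi})$. Altogether,
$$\mathcal R(\hat q)\le e^\varepsilon-1+O(r\alpha^{-\phi})+2\delta/\alpha=e^\varepsilon-1+o(1).$$
Since $\varepsilon$ was arbitrary, $\mathcal R_n^*\to0$.

The same argument proves Remark 2(iii). Outside $B$ we have $S_x(e^{s_2})/\alpha\to\infty$, so the floor is inactive wherever $\tilde q$ is accurate. Everywhere else, the loss is $O(\alpha^{-\phi})$.

Now let $\kappa>\kappa^*$, so that $\Lambda>1$. Take rules whose worst-case error is at most $\mathcal R_n^*+1/n\le2$. They satisfy $\mathbb P\{Y>\hat q(X)\}\le3\alpha$ on $\mathcal M$, which contains the Pareto model. Fix $\Lambda'\in(1,\Lambda)$. By Theorem 2(ii), there is a sequence of designs and Pareto families along which $S_X(\hat q(X))\le\alpha^{\Lambda'}$ with probability tending to one. Along this sequence, $\mathcal R(\hat q)\ge1-o(1)$. ∎

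### A.5 Proof of Corollary 1

Suppose that $\mathcal B$ is totally bounded, and let $(a,b)$ be a spike. For large $N$, two of the functions in (3.2) are uniformly within $\eta$ of each other. Hence $|b-a|\le3\eta$ for every $\eta$, and $\Gamma=1$.

For the converse we use Ramsey's theorem, as Li et al. (2022) do to find stars in binary classes. If $\mathcal B$ is not totally bounded, it contains infinitely many functions at mutual uniform distance greater than some $2\gamma>0$. Fix $\eta>0$.

Given $x_1,\dots,x_{i-1}$, two of these functions differ by at most $\eta$ at all these points. Half their difference, with a suitable sign, is a function $g_i\in\mathcal B$ such that $|g_i(x_j)|\le\eta$ for $j<i$ and $g_i(x_i)>\gamma$ at some point $x_i$. This defines infinite sequences $(g_i)$ and $(x_i)$.

By Ramsey's theorem, we may pass to a subsequence along which all values $g_i(x_j)$ with $i<j$ lie in one interval of length $\eta$. We may also assume that all $g_i(x_i)$ are within $\eta$ of a number $d_\eta>\gamma$. The functions $h_i=(g_{2i}-g_{2i+1})/2\in\mathcal B$ then satisfy
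$$|h_i(x_{2i})-d_\eta/2|\le\eta,\qquad|h_i(x_{2j})|\le\eta\quad(j\ne i).$$
Let $\eta\to0$ along a sequence for which $d_\eta$ converges to some $d\ge\gamma$. Then $(\xi_0,\xi_0+d/2)$ is a spike, and $\Gamma>1$. ∎

### A.6 Proofs of Proposition 1 and Corollary 2

*Proof of Proposition 1.* Where the law is $G$, a prediction above $y_0$ has loss at least $1/2$. Where it is $G'$, a prediction at most $y_0$ has loss at least $N_\alpha/2$.

(a) Put $N=N_\alpha$ and $M=\lfloor(V-1)/2\rfloor\ge V/4$. Cut the cube along the first coordinate into $M$ blocks of $N$ slabs each, all of equal volume. Independently in each block, do nothing with probability $1/2$, and otherwise mark one slab uniformly at random. Assign $G'$ to the marked slabs and $G$ elsewhere. The result is a tree with at most $2M+1\le V$ leaves.

Fix a slab. Let $\pi_0$ be the probability that $\hat q(X)\le y_0$, given that $X$ is in this slab and its block has no mark. Let $\pi_1$ be the same probability given that $X$ is in this slab and the slab is marked. The two training samples can be coupled to agree unless a training point falls in the slab. Thus $|\pi_0-\pi_1|\le n/(MN)\le1/2$. The average loss on the slab is at least
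$$\frac12\cdot\frac12(1-\pi_0)+\frac1{2N}\cdot\frac N2\,\pi_1\ge\frac18.$$

(b) Put $N=\min(p,N_\alpha)$ and $A_i=\{x:x^{(i)}>1-2/N\}$ for $i\le N$, where $x^{(i)}$ is the $i$th coordinate. The sets $A_i'=A_i\setminus\bigcup_{j\ne i}A_j$ are disjoint, and each has probability at least $1/(eN)$. Let $F^0\equiv G$, and let $F^i$ equal $G'$ on $A_i$ and $G$ elsewhere. The training samples under $F^i$ and $F^0$ are within $n/N\le1/2$ in total variation. Comparing the event $\hat q(X)\le y_0$ on $A_i'$ under the two families gives
$$\mathcal R_0+\frac1N\sum_{i=1}^N\mathcal R_i\ge\frac12\Big(1-\frac nN\Big)\sum_{i=1}^N\mu(A_i')\ge\frac1{4e}.$$
One of the errors is at least $1/(8e)>1/22$. ∎

*Proof of Corollary 2.* For Pareto laws with shapes $\xi_-$ and $\xi_+$, we have $N_\alpha\ge2^\Delta\alpha^{-\Delta}-3\ge\alpha^{-\Delta}$ when $\alpha$ is small. The lower bound follows from Proposition 1. For the upper bound, we estimate $\mathfrak s$ and $D_n$ in Theorem 1.

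In any star, (3.1) implies that $\alpha^{-\{1-\xi_0(x_i)/\xi_i(x_i)\}}\ge1+N\varepsilon$. Hence $N\le\alpha^{-\Delta}/\varepsilon$. By (A.2), each diagonal term of $\bar h$ is at least $h_0=\log^2(1+\varepsilon)/(8L^2)$. Therefore $\bar h\ge h_0/N$ and $\mathfrak s\le CL^2\alpha^{-\Delta}$.

If $V=2$, group the indices $i$ by three features: the split coordinate of $\xi_i$, the side of that split on which $x_i$ lies, and the side of the split of $\xi_0$ on which $x_i$ lies. There are at most $4p$ groups. For $i$ and $j$ in the same group, either $x_j$ shares its leaves of $\xi_0$ and $\xi_i$ with $x_i$, or the same holds with $i$ and $j$ exchanged. Thus at least $N^2/(8p)$ terms of $\bar h$ are at least $h_0$, and also $\mathfrak s\le CpL^2$.

Next, all Pareto densities with shape in $[\xi',\xi'']$ lie below $y^{-1-1/\xi''}/\xi'$ on $y\ge1$, and this function has integral $\xi''/\xi'$. Partition $[\xi_-,\xi_+]$ into $O(n)$ intervals with $\xi''/\xi'\le1+1/(2n)$. Let $m=\lceil2nV\xi_+/\xi_-\rceil$. Given $\mu$, choose at most $m$ grid points in each coordinate, so that each remaining open interval has marginal probability at most $1/m$.

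For each tree, record its branching structure, the split coordinates, the grid point or open interval containing each split point, and the interval containing each leaf value. There are at most $(Cn^2pV)^V$ records. A record determines the leaf of $x$ outside a set of probability at most $V/m$. On that set we use the density bound for $[\xi_-,\xi_+]$, and elsewhere the bound for the leaf. The total integral is at most $1+1/n$. Thus $D_n\le CV\log(npV)$, and Theorem 1(ii) gives the result. ∎

### A.7 Auxiliary Results

The first lemma is a standard likelihood bound; compare Wong and Shen (1995).

**Lemma 1** (Likelihood confidence set). *In Algorithm 1, (A.4) holds with probability at least $1-2\varepsilon\alpha$.*

*Proof.* Let $f$ be the true density, and let $u$ range over the bracketing functions for $\mu$. Put $\rho_u=\iint\sqrt{uf}\,\mathrm dy\,\mathrm d\mu$ and $R_u=\prod_{i=1}^n(u/f)(X_i,Y_i)$. We have $\mathbb ER_u\le e$ and $\mathbb E\sqrt{R_u}=\rho_u^n$. By Markov's inequality and a union bound, with probability at least $1-2\varepsilon\alpha$,
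$$R_u\le e^\beta,\qquad\sqrt{R_u}\le e^\beta\rho_u^n\qquad\text{for all }u.$$
The first inequality shows that $F\in\widehat{\mathcal M}$.

If $G\in\widehat{\mathcal M}$ has density $g\le u$, then $R_u\ge e^{-\beta}$. The second inequality gives $1-\rho_u\le3\beta/(2n)$. In $L^2(\mu\otimes\mathrm dy)$, it follows that $\|\sqrt u-\sqrt f\|^2\le(1+3\beta)/n$, and also $\|\sqrt u-\sqrt g\|^2\le1/n$. Hence
$$\tfrac12\|\sqrt g-\sqrt f\|^2\le(2+3\beta)/n\le r.\qquad∎$$

The next lemma tolerates a multiplicative error in the tail probability at every $x$, and still makes the exceptional set almost as small as $1/n$. It combines tests on a finite net, in the spirit of Birgé (1983), with the usual symmetrization argument.

**Lemma 2** (Confidence set from exceedance counts). *Let $\mathcal G$ be a class of functions bounded above by $T$. Fix $t\in\mathbb R$, $\zeta>0$ and $\delta\in(0,1)$, and suppose that $\mathcal N=\mathcal N_{\mathcal G}(\zeta,2n)<\infty$. Put*
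$$\beta=\log(4\mathcal N^2/\delta),\qquad m=8\beta e^T/\zeta^2,\qquad r=16(m+\beta)/n.$$
*There is a data-dependent set $\widehat{\mathcal G}\subset\mathcal G$ with the following property. If some $g^*\in\mathcal G$ satisfies $|\log S_x(e^t)+g^*(x)|\le\zeta$ for all $x$, then with probability at least $1-\delta$,*
$$g^*\in\widehat{\mathcal G},\qquad\mu\{|g-g^*|>10\zeta\}\le r\quad\text{for all }g\in\widehat{\mathcal G}.$$

*Proof.* Choose a $\zeta$-cover of $\mathcal G$ on $X_1,\dots,X_n$ with at most $\mathcal N$ elements. For $f$ and $f'$ in the cover, let $A(f,f')=\{i:f(X_i)-f'(X_i)>6\zeta\}$. For any such set $A$, write
$$Z_A=\sum_{i\in A}\mathbb 1\{Y_i>e^t\},\qquad M_A(f)=\sum_{i\in A}e^{-f(X_i)}.$$
Accept an element $f$ of the cover if, for all these sets $A$,
$$e^{-\zeta}\sqrt{M_A(f)}-\sqrt\beta\le\sqrt{Z_A}\le e^{\zeta}\sqrt{M_A(f)}+\sqrt\beta.$$
Let $\widehat{\mathcal G}$ consist of all $g\in\mathcal G$ that are within $\zeta$ of one accepted element at all sample points.

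Let $f^*$ be an element of the cover within $\zeta$ of $g^*$. Given the predictors, the mean of $Z_A$ is within a factor $e^{2\zeta}$ of $M_A(f^*)$. By (A.3), $f^*$ is accepted except with probability $2\mathcal N^2e^{-\beta}=\delta/2$. In that case $g^*\in\widehat{\mathcal G}$.

If $f$ and $f'$ are both accepted and $A=A(f,f')$, then $M_A(f')\ge e^{6\zeta}M_A(f)$. Consequently,
$$e^{2\zeta}\sqrt{M_A(f)}\le e^{-\zeta}\sqrt{M_A(f')}\le e^\zeta\sqrt{M_A(f)}+2\sqrt\beta.$$
Since $e^{2\zeta}-e^\zeta\ge\zeta$ and $M_A(f)\ge|A|e^{-T}$, we obtain $|A|\le m/2$. When $f^*$ is accepted, every $g\in\widehat{\mathcal G}$ therefore satisfies
$$\#\{i\le n:|g-g^*|(X_i)>8\zeta\}\le m. \tag{A.10}$$

It remains to bound the probability of the event $E$ that some $g\in\mathcal G$ satisfies (A.10) and $\mu\{|g-g^*|>10\zeta\}>r$. Draw independent predictors $X_{n+1},\dots,X_{2n}$. On $E$, Chebyshev's inequality and $nr\ge8$ show that, with conditional probability at least $1/2$, at least $nr/2$ of them satisfy $|g-g^*|>10\zeta$.

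In that case, a $\zeta$-cover on all $2n$ points contains an element $f$ for which the set
$$I_f=\{i\le2n:|f-g^*|(X_i)>9\zeta\}$$
has at least $nr/2$ elements, with at most $m$ of them in the first half. Fix the $2n$ points and the cover, and swap each pair $(X_i,X_{n+i})$ independently with probability $1/2$. This preserves the joint law. If $|I_f|\ge nr/2$, the number of its elements in the first half is a sum of independent Bernoulli variables with mean at least $4(m+\beta)$. By (A.3), this number is at most $m$ with probability at most $e^{-\beta}$. Hence $\mathbb P(E)\le2\mathcal Ne^{-\beta}\le\delta/2$. ∎

The last lemma is a one-sided, multiplicative form of the relation between stars and disagreement regions in Hanneke and Yang (2015) and Foster et al. (2020).

**Lemma 3** (Upper envelope). *For every $\Gamma'>\Gamma$ there are $\eta_0>0$ and $K<\infty$, depending only on $\Xi$ and $\Gamma'$, with the following property. Let $\mu$ be any design, $\xi\in\Xi$ and $\Xi'\subset\Xi$. If $\mu\{|\xi'-\xi|>\eta_0\}\le r$ for all $\xi'\in\Xi'$, then*
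$$\mu\Big\{x:\sup_{\xi'\in\Xi'}\xi'(x)>\Gamma'\xi(x)\Big\}\le Kr.$$

*Proof.* The set $\{(a,b)\in[\xi_-,\xi_+]^2:b\ge\Gamma'a\}$ is compact and contains no spike. If it is empty, there is nothing to prove. Otherwise, each of its points has numbers $N_{ab}$ and $\eta_{ab}$ for which no pattern (3.2) exists. Cover the set by finitely many open squares with centers $(a,b)$ and half-widths $\eta_{ab}/2$. Let $J$ be their number, $N$ the largest $N_{ab}$ and $\eta_0$ the smallest half-width.

For each $x$ in the set to be bounded, choose $\xi^x\in\Xi'$ with $\xi^x(x)>\Gamma'\xi(x)$. Fix a square with center $(a,b)$, and let $B$ be the set of those $x$ for which $(\xi(x),\xi^x(x))$ lies in it. Suppose that $\mu(B)>N^2r$, and draw $x_1,\dots,x_N$ independently from $\mu(\cdot\mid B)$.

The probability that $|\xi^{x_i}(x_j)-\xi(x_j)|>\eta_0$ for some $i\ne j$ is at most $N^2r/\mu(B)<1$. Some draw therefore satisfies $|\xi^{x_i}(x_i)-b|\le\eta_{ab}$ for all $i$, and $|\xi^{x_i}(x_j)-a|\le\eta_{ab}$ for all $i\ne j$. This pattern was excluded. Hence $\mu(B)\le N^2r$, and the lemma holds with $K=JN^2$. ∎
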